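\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\off}{\mathrm{off}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On a Uniform Linearization of the Painlev\'e III--VI Equations\\
via Symmetries of the Three-Wave Resonant System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joshi, Kitaev, and Treharne showed that four similarity reductions of the three-wave resonant
interaction system give $3\times3$ Fuchs--Garnier pairs for the Painlev\'e III--VI equations, which are
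linear in the spectral parameter and reduce to the $2\times2$ pairs of Jimbo and Miwa. We give a short
proof that treats the four cases together. Each reduction provides two symmetries of the Lax pair, and
the $3\times3$ system is the combination of them in which the derivatives cancel. One operator identity
then gives the compatibility condition. No matrix is diagonalized and no condition is imposed on
eigenvalues. The integral transformation generating the Okamoto symmetry of the fifth equation follows
with an explicit kernel, as does the transformation between the two pairs for the complete third equation.

\medskip\noindent
{\bf Running title}: Uniform Linearization of the Painlev\'e III--VI Equations
\end{abstract}

\section{Introduction}

This paper concerns linear representations of the last four Painlev\'e equations,
\begin{align*}
P_3:\quad y''&=\frac{y'^2}y-\frac{y'}t+\frac{\alpha y^2+\beta}t+\gamma y^3+\frac\delta y,\\
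P_4:\quad y''&=\frac{y'^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac\beta y,\\
P_5:\quad y''&=\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}t+\frac{(y-1)^2}{t^2}\Big(\alpha y+\frac\beta y\Big)
+\frac{\gamma y}t+\frac{\delta y(y+1)}{y-1},\\
P_6:\quad y''&=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)y'^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y'\\
&\qquad+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\Big(\alpha+\frac{\beta t}{y^2}+\frac{\gamma(t-1)}{(y-1)^2}
+\frac{\delta t(t-1)}{(y-t)^2}\Big).
\end{align*}
Each of them is the compatibility condition of a \emph{Fuchs--Garnier pair}, which consists of a defining
equation in a spectral parameter and a deformation equation in $t$. The standard $2\times2$ pairs are those
of M.~Jimbo and T.~Miwa \cite[Appendix C]{JM}. We write them as $Z_\zeta=AZ$, $Z_t=\Omega Z$, where
\begin{subequations}\label{JM}
\begin{align}
P_3:\quad A&=\frac t2\sigma_3+\frac{A_0}\zeta+\frac{A_1}{\zeta^2},&
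\Omega&=\frac\zeta2\sigma_3+\frac1tA_0^\off,\label{JM3}\\
P_4:\quad A&=\Big(\zeta+\frac t2\Big)\sigma_3+A_1+\frac{A_0}\zeta,&
\Omega&=\frac\zeta2\sigma_3+\frac12A_1,\qquad A_1=A_1^\off,\label{JM4}\\
P_5:\quad A&=\frac t2\sigma_3+\frac{A_0}\zeta+\frac{A_1}{\zeta-1},&
\Omega&=\frac\zeta2\sigma_3+\frac1t(A_0+A_1)^\off,\label{JM5}\\
P_6:\quad A&=\frac{A_0}\zeta+\frac{A_1}{\zeta-1}+\frac{A_t}{\zeta-t},&
\Omega&=-\frac{A_t}{\zeta-t}.\label{JM6}
\end{align}
\end{subequations}
Here $\sigma_3=\diag(1,-1)$, and ``off'' denotes the off-diagonal part. The matrices $A_\nu(t)$ have zero trace
in the first three lines and zero determinant in the last. The formulae of \cite{JM} that express $y$ through
$A_\nu$ are recalled in Sections~\ref{s6}--\ref{s3}; they apply whenever the resulting $y$ is defined and is not
identically a singular value of the equation.

The same four equations arise from the three-wave resonant interaction (3WRI) system
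\begin{equation}\label{3WRI}
\pa_ju_j=iu_k^*u_l^*,\qquad \pa_ju_j^*=-iu_ku_l,\qquad \{j,k,l\}=\{1,2,3\},\quad \pa_j=\pa/\pa x_j.
\end{equation}
We take it in the coupled form, in which $u_j$ and $u_j^*$ are six independent analytic functions.
Its similarity reductions to $P_3$--$P_6$ were found by L.~Martina and P.~Winternitz \cite{MW}; see also \cite{K}.
For $P_6$, R.~Conte, A.~M.~Grundland, and M.~Musette \cite{CGM}, and S.~Kakei and T.~Kikuchi \cite{KK}, extended
the reduction to the Lax pair in $1+1$ dimensions. They arrived at the $3\times3$ pair of J.~Harnad \cite{H},
whose Laplace transform was studied by M.~Mazzocco \cite{Maz}. N.~Joshi, A.~V.~Kitaev, and P.~A.~Treharne
\cite{JKT} then showed that all four reductions lead to $3\times3$ pairs with a defining equation of the form
\begin{equation}\label{linear}
\big(\lambda C_1(t)+C_2(t)\big)\Phi_\lambda=\big(\lambda C_3(t)+C_4(t)\big)\Phi,
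\end{equation}
and that these pairs reduce to \eqref{JM}. They call this a secondary linearization.

The proof in \cite{JKT} consists of four separate calculations, each with its own spectral variable, gauge
factor, and compatibility condition. The application to the Okamoto symmetry of $P_5$ uses two successive
diagonalizations. It assumes that certain eigenvalues, which are algebraic functions of the transcendent,
are distinct, and it leaves a diagonal factor in the answer undetermined in closed form.

The passage between pairs of different matrix dimension has since been placed in general theories.
P.~Boalch \cite{B} treats a class containing $P_4$--$P_6$ by means of matrices linear in the generators of the Weyl
algebra, and derives the Okamoto symmetry of $P_5$ from Harnad's duality. D.~Yamakawa \cite{Y} extends this
duality to further irregular systems. M.~Eper and S.~Szab\'o \cite{ES} compare the moduli spaces of rank three
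and rank two by formal microlocalization. These works start from the linear systems rather than from
\eqref{3WRI}.

Our proof rests on the following observation. The Lax pair for \eqref{3WRI} prescribes every first derivative of
a wave function $\psi_j$ except $\pa_j\psi_j$. A reduction to ODEs provides two first-order symmetries $X$ and $Y$.
Eliminating $\pa_j\psi_j$ between $X\psi$ and $Y\psi$ leaves a $3\times3$ relation that is linear in $X$ and $Y$.
This relation is \eqref{linear}, and the Laplace transform only changes the way in which $X$ and $Y$ are
represented. As far as we know, this derivation is new.

The other ingredients are known. The use of a symmetry of a Lax pair to produce a spectral equation goes back to
\cite{FN}; see also \cite{MaW}. Identity \eqref{triple} below has the form of a Manakov triple \cite{Man}.
The elimination in Subsection~\ref{ss:two} is used in \cite{JKT,B}, and the factorization there is Harnad's
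\cite{H}; see also \cite{CGM,B}. We prove what we need about both in a few lines. Like \cite{JKT}, we quote the
relation of the $2\times2$ pairs to the Painlev\'e equations.

Section~\ref{s2} contains the argument common to all cases. In Sections~\ref{s6}--\ref{s3} we read off the
results for $P_6$, $P_5$, $P_4$, and $P_3$. The results of \cite{JKT} that we prove are the following; the first
two form its main theorem and the last two are its applications.

\begin{theorem}\label{main}
Let $n\in\{3,4,5,6\}$.
\begin{enumerate}
\item The Martina--Winternitz reduction of \eqref{3WRI} to $P_n$ extends to the Lax pair. The result is a
$3\times3$ Fuchs--Garnier pair of type \eqref{linear}, whose compatibility condition is the reduced 3WRI system.
\item The Laplace transform, where needed, and a linear substitution reduce this pair to the Jimbo--Miwa pair for
$P_n$. Every compatible pair \eqref{JM} is obtained in this way.
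\item Pair \eqref{JM5} has the integral auto-transformation \eqref{Okint}, which generates the Okamoto-type
B\"acklund transformation \eqref{Ok}.
\item If $\gamma\ne0$ or $\alpha=0$, the integral transformation \eqref{P3int} maps pair \eqref{JM3} to the
alternate pair \eqref{P3alt}.
\end{enumerate}
\end{theorem}

The $3\times3$ pairs are those of \cite{JKT}, and we give the identification in each case. Part~4 is stated there
without proof, under an equivalent condition (Remark~\ref{r:deg}). We do not discuss the real forms of the
similarity solutions.

\section{Lax Pair for the 3WRI System and Its Reductions}\label{s2}

All functions are local and analytic, and a scalar added to a matrix stands for a multiple of the identity.
Let $w$ be the matrix with zero diagonal and
\[
(w_{32},w_{13},w_{21})=i(u_1,u_2,u_3),\qquad (w_{23},w_{31},w_{12})=-i(u_1^*,u_2^*,u_3^*).
\]
Then system \eqref{3WRI} and Kaup's Lax pair for it \cite{Kaup} take the classical Darboux form (see, e.g., \cite{V}):
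\begin{equation}\label{Darboux}
F_{jk}:=\pa_lw_{jk}-w_{jl}w_{lk}=0,\qquad G_{jk}[\psi]:=\pa_k\psi_j-w_{jk}\psi_k=0,
\end{equation}
where $j,k,l$ are distinct. This form is preserved when $x_k$ is replaced by a function of $x_k$, provided that
$w_{jk}\,dx_k$ is kept fixed.

\subsection{Similarity Reductions and Symmetries}

Consider the operators
\[
X=\xi+\diag(g_1,g_2,g_3),\quad Y=\eta+\diag(h_1,h_2,h_3),\qquad \xi=\sum a_j\pa_j,\quad \eta=\sum b_j\pa_j,
\]
where the $a_j$ are constants and $b_j,g_j,h_j$ depend only on $x_j$. We call $w$ \emph{invariant} if
\begin{equation}\label{inv}
\xi w_{jk}=(g_k-g_j)w_{jk},\qquad \eta w_{jk}=(h_k-h_j-b_k')w_{jk}.
\end{equation}
For invariant $w$, the Leibniz rule gives
\begin{gather}
G_{jk}[X\psi]=(\xi+g_j)G_{jk}[\psi],\qquad G_{jk}[Y\psi]=(\eta+h_j+b_k')G_{jk}[\psi],\label{symG}\\
\xi F_{jk}=(g_k-g_j)F_{jk},\qquad \eta F_{jk}=(h_k-h_j-b_k'-b_l')F_{jk}.\label{symF}
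\end{gather}
In particular, $X$ and $Y$ are symmetries of the Lax pair.

The Martina--Winternitz reductions, which are written out at the start of Sections~\ref{s6}--\ref{s3}, are
conditions \eqref{inv} for the following data:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c|c}
&a&b&g&h&\ell&\ve\\ \hline
P_6&(1,1,1)&(x_1,x_2,x_3)&0&\text{constant}&(t,1,0)&1\\
P_5,\,P_3&(1,1,0)&(x_1,x_2,-x_3)&(0,0,-\kappa x_3)&\text{constant}&(t,0,-1)&1\\
P_4&(1,-1,0)&(1,1,-2)&(0,0,x_3/2)&(x_1,-x_2,0)&(t,0,0)&0
\end{array}
\end{equation}
Here $\kappa=1$ for $P_5$ and $\kappa=0$ for $P_3$. The column $\ell$ gives a line in $x$-space with coordinate
$t=x_1$, and a dot will denote $d/dt$ along this line. In every row
\begin{equation}\label{facts}
[X,Y]=p(X),\quad p(\zeta):=\ve\zeta+1-\ve,\qquad a_1=1,\quad g_1=0,\quad h_1'=1-\ve,\quad a_jb_j'=\ve a_j.
\end{equation}
Put $\Delta_{jk}=b_ja_k-a_jb_k$. For $j\ne k$ these functions do not vanish on $\ell$, except at the fixed
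singular points $t=0,1$ of the equation concerned, which we avoid. Since $\Delta_{23}\neq0$, the orbits of $\xi$
and $\eta$ are transversal to $\ell$. An invariant $w$ is therefore determined by its values on $\ell$. By
\eqref{symF}, it solves the 3WRI system if and only if all $F_{jk}$ vanish on $\ell$.

\subsection{The $3\times3$ Fuchs--Garnier Pair}

Fix an invariant $w$. Let $a$ and $b$ also denote the diagonal matrices with entries $a_j$ and $b_j$, and let $E$
denote $\diag(1,0,0)$ or $\diag(1,0)$, according to the context. Define matrices $B$, $M$, $N$ by
\begin{equation}\label{BMN}
B_{jj}=b_jg_j-a_jh_j,\quad B_{jk}=\Delta_{jk}w_{jk}\ \ (j\ne k),\qquad M=wE-Ewa,\quad N=awE-Ew.
\end{equation}
In the $j$th component of $bX\psi-aY\psi$, the derivative $\pa_j\psi_j$ cancels. The same is true of
$\pa_1\psi-EX\psi$. Hence, for any $\psi$,
\begin{equation}\label{key}
\begin{aligned}
(bX\psi-aY\psi-B\psi)_j&=\sum_{k\ne j}\Delta_{jk}G_{jk},\\
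(\pa_1\psi-EX\psi-M\psi)_j&=
\begin{cases}-a_2G_{12}-a_3G_{13},&j=1,\\ G_{j1},&j=2,3.\end{cases}
\end{aligned}
\end{equation}
For each $j$, the right-hand sides are two linear forms in the two quantities $G_{jk}$, with determinant
$\pm\Delta_{23}$. So the Lax pair is equivalent to the vanishing of the left-hand sides.

To introduce a spectral parameter, take scalar operators with $[\cY,\cX]=p(\cX)$. We use two choices, called the
$\zeta$-form and the $\lambda$-form:
\begin{equation}\label{forms}
(\cX,\cY)=\big(\zeta,\;p(\zeta)\pa_\zeta\big)\qquad\text{or}\qquad
(\cX,\cY)=\big(\pa_\lambda,\;-\lambda\,p(\pa_\lambda)\big).
\end{equation}
We extend the similarity reduction to the wave function by requiring
\begin{equation}\label{ext}
X\psi=\cX\psi,\qquad Y\psi=\cY\psi.
\end{equation}
The first-order operators $X-\cX$ and $Y-\cY$ have commutator $\ve(X-\cX)$. By the Frobenius theorem, any vector
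function $\Phi$ of $t$ and the spectral parameter is thus the restriction to $\ell$ of a unique solution $\psi$
of \eqref{ext}. By \eqref{symG}, the function $G_{jk}[\psi]$ is annihilated by $\xi+g_j-\cX$ and by
$\eta+h_j+b_k'-\cY$, so it vanishes identically if it vanishes on $\ell$. Now \eqref{key} shows that
\emph{$\psi$ solves the Lax pair if and only if}
\begin{equation}\label{pair}
L\Phi:=(b\cX-a\cY-B)\Phi=0,\qquad \Phi_t=(E\cX+M)\Phi.
\end{equation}
From here on, all coefficients are restricted to $\ell$. Writing $\Psi$ for the unknown in the $\lambda$-form,
we obtain the two pairs
\begin{align}
p(\zeta)\,a\,\Phi_\zeta&=(\zeta b-B)\Phi,& \Phi_t&=(\zeta E+M)\Phi,\label{zform}\\
(b+\ve\lambda a)\Psi_\lambda&=\big(B-(1-\ve)\lambda a\big)\Psi,& \Psi_t&=E\Psi_\lambda+M\Psi.\label{lform}
\end{align}
Both are of type \eqref{linear}. They are Laplace transforms of each other: integration by parts shows that
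\begin{equation}\label{Laplace}
\Psi(\lambda,t)=\int_\Gamma e^{\lambda\zeta}\,\Phi(\zeta,t)\,\frac{d\zeta}{p(\zeta)}
\end{equation}
converts the first choice in \eqref{forms} into the second, for any contour on which the integrals converge and
the boundary terms cancel.

\subsection{The Compatibility Condition}

The off-diagonal part of $B$ is $bwa-awb$. Since $aE=E$ and $bE=b_1E$, we have
\[
aM=Na,\qquad bM-Nb=[B,E].
\]
Also $\dot L=\ve E\cX-\dot B$ and $[E\cX,L]=Ep(\cX)+[B,E]\cX$. Therefore all terms containing $\cX$ or $\cY$
cancel in the following difference:
\begin{equation}\label{triple}
L(\pa_t-E\cX-M)-(\pa_t-E\cX-N)L=\dot B+(1-\ve)E-(NB-BM)=:\cE.
\end{equation}

We now compute $\cE$. The diagonal of $NB-BM$ is zero because $\Delta$ is antisymmetric, and the diagonal of
$\dot B$ is $-(1-\ve)E$. So $\cE$ has zero diagonal. Let $\{j,k\}=\{2,3\}$ and $c_j=a_jB_{11}-B_{jj}$.
By \eqref{inv} and \eqref{facts}, the vector field $b_j\xi-a_j\eta=\Delta_{j1}\pa_1+\Delta_{jk}\pa_k$ multiplies
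$w_{1j}$ by $\ve a_j-c_j$ and $w_{j1}$ by $\ve a_j+c_j$. Together with $\dot\Delta_{1j}=\ve a_j$, this gives the
middle column of the next table. The right column is matrix multiplication, with
$a_j\Delta_{1k}+a_k\Delta_{j1}=\Delta_{jk}$.
\[
\begin{array}{c|c|c}
\text{entry}&\dot B&NB-BM\\ \hline
(j,k)&\Delta_{jk}\,\pa_1w_{jk}&\Delta_{jk}\,w_{j1}w_{1k}\\
(1,j)&c_jw_{1j}+\Delta_{jk}\,\pa_kw_{1j}&c_jw_{1j}+\Delta_{jk}\,w_{1k}w_{kj}\\
(j,1)&c_jw_{j1}-\Delta_{jk}\,\pa_kw_{j1}&c_jw_{j1}-\Delta_{jk}\,w_{jk}w_{k1}
\end{array}
\]
Thus each off-diagonal entry of $\cE$ is $\pm\Delta_{23}$ times the corresponding entry of $F$.
\emph{The reduced 3WRI system is therefore $\cE=0$}, that is,
\begin{equation}\label{red}
\dot B=NB-BM-(1-\ve)E.
\end{equation}
This is a system of ODEs for the six off-diagonal entries of $B$, whose initial values are arbitrary.

Call a pair compatible if every solution of its defining equation at a point $t_0$ extends to a solution of
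both equations. Suppose that $\cE=0$. In the $\zeta$-form, extend $\Phi$ by the deformation equation. By
\eqref{triple}, $L\Phi$ satisfies a homogeneous linear ODE in $t$, so it stays zero. In the $\lambda$-form, the
diagonal matrix $J=b+\ve\lambda a$ is invertible, and we extend $\Psi$ by
$(\pa_t-E\pa_\lambda-M+EJ^{-1}L)\Psi=0$. Then $(\pa_t-E\pa_\lambda-N+LEJ^{-1})L\Psi=0$. The derivative
$\pa_\lambda$ cancels in both brackets, so the same argument applies.

Conversely, \eqref{triple} shows that $\cE(t)$ annihilates every solution of the pair. For a compatible pair the
values of these solutions span $\mathbb C^3$, so $\cE=0$.\footnote{This is clear when the leading coefficient is
invertible, and so always in the $\lambda$-form. In the $\zeta$-form with $a_3=0$, the values fill the plane
\eqref{third}, which moves with $\zeta$ unless $w_{31}=w_{32}=0$. For that form, the converse therefore excludes
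the trivial case $w_{31}\equiv w_{32}\equiv0$.} This proves part~1 of Theorem~\ref{main} for all rows of
\eqref{table}.

\subsection{Two Reductions to $2\times2$ Pairs}\label{ss:two}

\paragraph{Elimination ($a_3=0$).}
Write
\[
B=\begin{pmatrix}S&q\\ r&B_{33}\end{pmatrix},\qquad \Phi=\begin{pmatrix}\phi\\ \Phi_3\end{pmatrix},
\]
where $S$ is a $2\times2$ block. The third row of the defining equation in \eqref{zform} is algebraic:
\begin{equation}\label{third}
(\zeta b_3-B_{33})\Phi_3=r\phi.
\end{equation}
The third column of $M$ is zero. So, when \eqref{red} holds, pair \eqref{zform} is equivalent to the compatible pair
\begin{equation}\label{elim}
p(\zeta)\diag(1,a_2)\,\phi_\zeta=\Big(\zeta\diag(b_1,b_2)-S-\frac{qr}{\zeta b_3-B_{33}}\Big)\phi,\qquad
\phi_t=\begin{pmatrix}\zeta&-a_2w_{12}\\ w_{21}&0\end{pmatrix}\phi.
\end{equation}
Dividing $\phi$ by the square root of the determinant of a fundamental solution replaces the matrices of this
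pair by their traceless parts. We call the result its \emph{traceless form}.

\paragraph{Factorization ($\ve=1$).}
Let $B$ solve \eqref{red}, with $\det B(t_0)=0$. At $t_0$ write $B=UV$, where $U$ is $3\times2$ and $V$ is
$2\times3$, and continue the factors by
\begin{equation}\label{UV}
\dot U=NU,\qquad \dot V=-VM.
\end{equation}
Then $UV$ satisfies the same linear equation as $B$, so $B=UV$ for all $t$. Let $U_j$ be the rows of $U$, let
$V_j$ be the columns of $V$, and put $R_j=V_jU_j$ and $W=V\Psi$. By \eqref{lform} and \eqref{UV},
$\Psi_\lambda=(b+\lambda a)^{-1}UW$ and $W_t=VE\Psi_\lambda$. Hence
\begin{equation}\label{fact}
W_\lambda=\sum_{j=1}^3\frac{R_j}{b_j+\lambda a_j}\,W,\qquad W_t=\frac{R_1}{\lambda+t}\,W,\qquad
\det R_j=0,\quad \tr R_j=B_{jj},
\end{equation}
and $\Psi$ is recovered from $W$ by a quadrature in $\lambda$. If $V$ has rank two, the values of $V\Psi$ fill
$\mathbb C^2$, so pair \eqref{fact} is compatible. By continuity in $V_1(t_0)$ and $V_2(t_0)$, it is compatible for
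any $V$.

\medskip
The compatibility condition of each pair \eqref{JM} is a first-order system of ODEs for the matrices $A_\nu$.
To show that every compatible pair is obtained, it is therefore enough to match these matrices at one point $t_0$.

\begin{remark}
The amplitudes are recovered from the $2\times2$ pair by quadratures. Pair \eqref{elim} gives $S$ and $qr$, and the
remaining scalar factor in $q$ and $r$ is found from $\dot w_{32}=w_{31}w_{12}$. Pair \eqref{fact} gives each
$U_j$ and $V_j$ up to a scalar factor, which is found from \eqref{UV}. Here we assume that $qr$, respectively
each $R_j$, is nonzero.
\end{remark}

\begin{remark}\label{r:contour}
For $P_3$ and $P_5$ we fix $\Gamma$ in \eqref{Laplace} as the boundary of a horizontal half-strip that contains
$0$ and $1$ and extends to $-\infty$. The coefficients of the equation for $\phi_\zeta$ are bounded at infinity, so
$\Phi$ grows at most exponentially. The integral converges, without boundary terms, for large
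$\operatorname{Re}\lambda$.

The resulting map $\phi\mapsto W=\int_\Gamma e^{\lambda\zeta}f\,d\zeta$, where $f=V\Phi/\zeta$, takes fundamental
solutions to fundamental solutions unless \eqref{elim} has a nonzero solution entire in $\zeta$. Indeed, suppose
that $W=0$. Integrating $e^{(\lambda_0-\lambda)\zeta'}W$ over $\lambda\ge\lambda_0$ shows that the Cauchy integral
of $e^{\lambda_0\zeta}f$ vanishes for large $\operatorname{Re}\zeta'$, and hence everywhere outside the half-strip.
By the jump formula, $f$ extends holomorphically inside. The first two rows of $a\Phi_\zeta=b\Phi-Uf$ then show
that $\phi$ is entire.
\end{remark}

\section{Similarity Reduction to the Sixth Painlev\'e Equation}\label{s6}

In this section and the next three, $v_j$ and $v_j^*$ are arbitrary functions of $\tau$. The formula for $u_j^*$ is
obtained from that for $u_j$ by $i\mapsto-i$, $v_j\mapsto v_j^*$. In each case $\xi\tau=\eta\tau=0$, so
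\eqref{inv} is checked by differentiating the prefactors. Conversely, any invariant $w$ divided by these
prefactors is constant on the orbits, and so depends only on $\tau$.

The reduction to $P_6$ is
\[
u_1=(x_2-x_3)^{-1+i\rho_1}v_1,\quad u_2=(x_1-x_3)^{-1+i\rho_2}v_2,\quad u_3=(x_1-x_2)^{-1+i\rho_3}v_3,\quad
\tau=\frac{x_1-x_3}{x_2-x_3},
\]
with $\rho_1+\rho_2+\rho_3=0$. This is the first row of \eqref{table}, with
$i(\rho_1,\rho_2,\rho_3)=(h_2-h_3,\,h_3-h_1,\,h_1-h_2)$. Pair \eqref{zform} is Harnad's pair; the matrix $B_0^6$
of \cite{JKT} is $1-B$.

Adding a common constant to the $h_j$ does not change the reduction, and shifts $B$ by a scalar. We may therefore
assume that $\det B(t_0)=0$. With $\lambda=-\zeta$, pair \eqref{fact} is \eqref{JM6}, where
\[
(A_t,A_1,A_0)=(R_1,R_2,R_3).
\]
Conversely, any three singular $2\times2$ matrices can be written as $V_jU_j$, and we take $B(t_0)=UV$ and
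$h_j=-B_{jj}$. This proves part~2 for $P_6$.

The sum $\Sigma=A_0+A_1+A_t$ is constant. In a basis in which it is lower triangular, the zero $\zeta=y$ of the
entry $A_{12}$ solves $P_6$ with
\[
\alpha=\tfrac12(\Sigma_{22}-\Sigma_{11}-1)^2,\quad \beta=-\tfrac12(\tr A_0)^2,\quad
\gamma=\tfrac12(\tr A_1)^2,\quad \delta=\tfrac12\big(1-(\tr A_t)^2\big).
\]
This is the formula of \cite{JM} for diagonal $\Sigma$. The triangular case follows by a triangular conjugation
and continuity.

\section{Similarity Reduction to the Fifth Painlev\'e Equation}\label{s5}

The reduction to $P_5$ is
\[
u_1=e^{-ix_2x_3}x_3^{i\rho/2}v_1,\quad u_2=e^{ix_1x_3}x_3^{i\rho/2}v_2,\quad u_3=(x_1-x_2)^{-1+i\rho}v_3,\quad
\tau=(x_1-x_2)x_3.
\]
It is \eqref{inv} for
\[
X=\pa_1+\pa_2+\diag(0,0,ix_3),\qquad Y=x_1\pa_1+x_2\pa_2-x_3\pa_3+\diag\big(\tfrac{i\rho}2,-\tfrac{i\rho}2,-1\big).
\]
Taking $-ix_3$ as the third coordinate gives the second row of \eqref{table} with $\kappa=1$. Since a constant may be
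added to $Y$, the entries $B_{11}=-h_1$ and $B_{22}=-h_2$ are arbitrary.

\subsection{Fuchs--Garnier Pairs for the Fifth Painlev\'e Equation}

For both values of $\kappa$ we have $b=\diag(t,0,1)$, $B_{33}=\kappa$, and $\Delta_{12}=t$. So \eqref{elim} reads
\begin{equation}\label{53}
\phi_\zeta=\Big(tE-\frac S\zeta-\frac{qr}{\zeta(\zeta-\kappa)}\Big)\phi,\qquad
\phi_t=\Big(\zeta E-\frac1tS^\off\Big)\phi.
\end{equation}
The trace of its compatibility condition shows that $\tr S$ and $rq$ are constant. For $\kappa=1$, the residues at
$0$ and $1$ are $qr-S$ and $-qr$, so the traceless form is \eqref{JM5}. At $t_0$ the matrix $S$ is arbitrary, and
every traceless matrix is the traceless part of a singular matrix $-qr$. This proves part~2 for $P_5$.

The $3\times3$ pair of \cite{JKT} is \eqref{lform}, written for the unknown $e^{-\lambda}\diag(e^{-t},1,1)\Psi$ with
spectral parameter $-t-2\lambda$ and time $-t$.

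Put $m_\pm=(\theta_0\pm\theta_1+\theta_\infty)/2$. The Jimbo--Miwa parametrization of \eqref{JM5} is
$A_\nu+\theta_\nu/2=-q_\nu r_\nu$, where
\begin{equation}\label{param}
q_0=-\begin{pmatrix}z+\theta_0\\ z/u\end{pmatrix},\quad r_0=(1,\,-u),\qquad
q_1=\begin{pmatrix}z+m_-\\ (z+m_+)/(uy)\end{pmatrix},\quad r_1=(1,\,-uy).
\end{equation}
The function $y$ solves $P_5$ with $\alpha=m_-^2/2$, $\beta=-(\theta_0-m_+)^2/2$, $\gamma=1-\theta_0-\theta_1$, and
$\delta=-1/2$. We assume that $A_0,A_1\ne0$, since otherwise \eqref{param} does not determine $y$.

\subsection{An Okamoto-type B\"acklund Transformation for $P_5$}

Both reductions of Subsection~\ref{ss:two} apply to $P_5$, and we now compare them. Given a compatible pair
\eqref{JM5}, \eqref{param}, define $B(t_0)=UV$ by
\begin{equation}\label{UV5}
U=\begin{pmatrix}q_1/d_1&q_0/d_0\\ 1&0\end{pmatrix},\qquad V=\begin{pmatrix}d_1r_1&1\\ d_0r_0&0\end{pmatrix},
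\end{equation}
with any nonzero numbers $d_0,d_1$. Then $qr=q_1r_1$ and $S-qr=q_0r_0$ at $t_0$, hence for all $t$, and
\begin{equation}\label{phiZ}
\phi=e^{t\zeta/2}\zeta^{\theta_0/2}(\zeta-1)^{\theta_1/2}Z.
\end{equation}
The third row of $N$ and the third column of $M$ vanish, so $U_3$ and $V_3$ are constant. The factors of a rank one
matrix are unique up to a scalar. Hence \eqref{UV5} holds for all $t$, with some functions $d_\nu(t)$.
Here $w_{31}=d_1$ and $tuw_{21}=z-(z+m_+)/y$, so the first column of $\dot V=-VM$ gives
\begin{equation}\label{d}
t\dot d_1/d_1=yz-z-m_+-t,\qquad t\dot d_0/d_0=z-(z+m_+)/y.
\end{equation}
Multiplying the columns of $V$ by the rows of $U$, with $D=\diag(d_1,d_0)$, we find $R_3=E$ and
\begin{equation}\label{R}
R_1=D\begin{pmatrix}z+m_-&-z-\theta_0\\ z+m_-&-z-\theta_0\end{pmatrix}D^{-1},\qquad
R_2=D\begin{pmatrix}-z-m_+&yz\\ -(z+m_+)/y&z\end{pmatrix}D^{-1}.
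\end{equation}
In the variables $(\hat\zeta,t)$, where $\lambda=t(\hat\zeta-1)$, pair \eqref{fact} becomes
\[
W_{\hat\zeta}=\Big(tE+\frac{R_1}{\hat\zeta}+\frac{R_2}{\hat\zeta-1}\Big)W,\qquad
W_t=\Big((\hat\zeta-1)E+\frac{R_1+R_2}t\Big)W.
\]
The diagonal of $R_1+R_2$ is $(-\theta_1,-\theta_0)$. So $\diag(e^tt^{\theta_1},t^{\theta_0})W$ solves a pair whose
traceless form is again \eqref{JM5}; we mark its data with hats. The diagonal factor replaces $d_1$ and $d_0$ in
\eqref{R} by $\omega_1=e^tt^{\theta_1}d_1$ and $\omega_0=t^{\theta_0}d_0$. By \eqref{d},
\begin{equation}\label{omega}
t\dot\omega_1/\omega_1=yz-z-m_-,\qquad t\dot\omega_0/\omega_0=z+\theta_0-(z+m_+)/y.
\end{equation}
The two matrices \eqref{R} then become $\hat A_0-\hat\theta_0/2$ and $\hat A_1+\hat\theta_1/2$, and comparison with
\eqref{param} gives
\begin{equation}\label{Ok}
\begin{gathered}
\hat z=z+m_-,\qquad \hat y=\frac{yz}{z+m_+},\qquad \hat u=\frac{\omega_1}{\omega_0},\\
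\hat\theta_0=\frac{\theta_0+\theta_1-\theta_\infty}2,\qquad
\hat\theta_1=-\frac{\theta_0+\theta_1+\theta_\infty}2,\qquad \hat\theta_\infty=\theta_1-\theta_0.
\end{gathered}
\end{equation}
(For this comparison, note that $\hat m_-=\theta_1$ and $\hat m_+=-m_-$.) This is the transformation found in
\cite{JKT}. The function $\hat y$ solves $P_5$ with $\alpha=\theta_1^2/2$, $\beta=-\theta_0^2/2$,
$\gamma=1+\theta_\infty$, and $\delta=-1/2$.

By \eqref{third} and \eqref{UV5}, the components of $V\Phi/\zeta$ are $d_1r_1\phi/(\zeta-1)$ and
$d_0r_0\phi/\zeta$. Inserting this and \eqref{phiZ} into \eqref{Laplace}, we obtain
\begin{equation}\label{Okint}
\begin{split}
\hat Z(\hat\zeta,t)=\hat\zeta^{\hat\theta_0/2}(\hat\zeta-1)^{-\hat\theta_1/2}
\int_\Gamma&e^{t(\zeta\hat\zeta-\zeta/2-\hat\zeta/2)}\,\zeta^{\theta_0/2}(\zeta-1)^{\theta_1/2}\\
&\times\diag\Big(\frac{\omega_1}{\zeta-1},\frac{\omega_0}\zeta\Big)
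\begin{pmatrix}1&-uy\\ 1&-u\end{pmatrix}Z(\zeta,t)\,d\zeta,
\end{split}
\end{equation}
with $\omega_\nu$ given by \eqref{omega} and $\Gamma$ as in Remark~\ref{r:contour}. This proves part~3.

\section{Similarity Reduction to the Fourth Painlev\'e Equation}\label{s4}

The reduction to $P_4$ is $u_j=e^{i\chi_j}v_j$ with $\tau=x_1+x_2+x_3$ and
\[
\chi_1=\tfrac12(x_3+\rho)^2+2x_2x_3,\quad \chi_2=\tfrac12(x_3+\rho)^2+2x_1x_3,\quad
\chi_3=(x_1+x_2)(x_1+x_2+2\rho).
\]
It is \eqref{inv} for
\[
X=\pa_1-\pa_2+\diag(0,0,2ix_3),\qquad Y=\pa_1+\pa_2-2\pa_3+2i\diag(2x_1+\rho,\,-2x_2-\rho,\,0).
\]
Take $2e^{i\pi/4}(x_1+\rho/2,\,x_2+\rho/2,\,x_3)$ as new coordinates and divide both operators by $2e^{i\pi/4}$.
This gives the third row of \eqref{table}.

\subsection{Fuchs--Garnier Pairs for the Fourth Painlev\'e Equation}

Here the diagonal of $B$ is $(-t,0,0)$ and $\Delta_{12}=-2$. So \eqref{elim} reads
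\[
\phi_\zeta=\Big(\zeta\sigma_3+tE+A_1+\frac{\sigma_3qr}{2\zeta}\Big)\phi,\qquad
\phi_t=\Big(\zeta E+\frac12A_1\Big)\phi,\qquad A_1=2\begin{pmatrix}0&w_{12}\\ w_{21}&0\end{pmatrix}.
\]
Its traceless form is \eqref{JM4}. At $t_0$, the matrix $A_1$ is an arbitrary off-diagonal matrix and
$\sigma_3qr/2$ is an arbitrary singular matrix. This proves part~2 for $P_4$.

By \cite{JM}, the function $y=-2(A_0)_{12}/(A_1)_{12}$ solves $P_4$ in the variable $t/2$, with
$\alpha=\det A_1-2(A_0)_{11}-1$ and $\beta=8\det A_0$. The $3\times3$ pair of \cite{JKT} is \eqref{lform}, with
spectral parameter $e^{-i\pi/4}(\lambda+t/2)$ and $\tau+\rho=e^{-i\pi/4}t/2$.

\subsection{Relation to the Noumi--Yamada Pair}

For completeness we add the link with the pair of M.~Noumi and Y.~Yamada \cite{NY}. It is not needed for
Theorem~\ref{main}, and here the argument is that of \cite{JKT}. The symmetric form of $P_4$ is
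$df_j/ds=f_j(f_{j+1}-f_{j+2})+\alpha_j$, with indices modulo $3$ and $f_0+f_1+f_2=s$. Its pair is
$\mu\Phi_\mu=-(\mu K+T)\Phi$, $\Phi_s=-(\mu K^2+Q)\Phi$, where
\[
K=\begin{pmatrix}0&0&0\\1&0&0\\f_0&1&0\end{pmatrix},\quad
T=\begin{pmatrix}0&f_1&1\\0&-\alpha_1&f_2\\0&0&-\alpha_1-\alpha_2\end{pmatrix},\quad
Q=\frac s3+\begin{pmatrix}-f_2&1&0\\0&-f_0&1\\0&0&-f_1\end{pmatrix}.
\]
The transform $\Psi=\int e^{\lambda\mu}\Phi\,d\mu/\mu$ gives $(\lambda-K)\Psi_\lambda=T\Psi$ and
$\Psi_s=-K^2\Psi_\lambda-Q\Psi$. Put $x=1/\lambda$, so that $(\lambda-K)^{-1}=x+x^2K+x^3K^2$. Then
$W=(f_1\Psi_2+\Psi_3,\,\Psi_2)^T$ satisfies
\[
W_x=-\left(\begin{pmatrix}x+s&-f_1f_2-\alpha_1\\1&0\end{pmatrix}+\frac{K_0}x\right)W,\qquad
W_s=-\begin{pmatrix}x+s/3&-f_1f_2-\alpha_1\\1&f_2-2s/3\end{pmatrix}W,
\]
with a matrix $K_0$ independent of $x$. A diagonal gauge transformation depending only on $s$ removes the terms
$s/3$ and $f_2-2s/3$. With $x=\sqrt{-2}\,\zeta$ and $t=-\sqrt{-2}\,s$, the traceless form is again \eqref{JM4}.

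\section{Similarity Reduction to the Third Painlev\'e Equation}\label{s3}

The reduction to $P_3$ is
\[
u_1=e^{(1+i\rho)x_3/2}v_1,\quad u_2=e^{(1+i\rho)x_3/2}v_2,\quad u_3=(x_1-x_2)^{-1+i\rho}v_3,\quad
\tau=(x_1-x_2)e^{x_3}.
\]
It is \eqref{inv} for $X=\pa_1+\pa_2$ and $Y=x_1\pa_1+x_2\pa_2-\pa_3+\frac12\diag(i\rho,-i\rho,-1)$. Taking
$-e^{x_3}$ as the third coordinate gives the second row of \eqref{table} with $\kappa=0$. As for $P_5$, the entries
$B_{11}$ and $B_{22}$ are arbitrary.

\subsection{Fuchs--Garnier Pairs for the Third Painlev\'e Equation}

For $\kappa=0$, the traceless form of \eqref{53} is \eqref{JM3}, where $A_0$ and $A_1$ are the traceless parts of
$-S$ and $-qr$. These are arbitrary at $t_0$, which completes the proof of part~2.

The $3\times3$ pair of \cite{JKT} is \eqref{zform}, written for $e^{-t\zeta/2}\Phi$, with the last row of the
deformation equation simplified by \eqref{third}. With $t=s^2$, the function
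$y=(A_0)_{12}/\big(s(A_1)_{12}\big)$ solves $P_3$ in the variable $s$, with
\[
\alpha=-8\tr A_0A_1,\qquad \beta=4+8(A_0)_{11},\qquad \gamma=-16\det A_1,\qquad \delta=-4.
\]
In \cite{JM} this pair is written in the variables $s\zeta$ and $s$, in another diagonal gauge, and with
$\gamma=4$. The other values of $\gamma$, including $0$, follow by scaling and continuity.

\subsection{Alternate Fuchs--Garnier Pair for the Third Painlev\'e Equation}

Given a compatible pair \eqref{JM3}, choose $c$ with $4c^2=\gamma$. For any constant $\mu$, the pair comes from a
matrix $B$ with $qr=c/2-A_1$ and $S=\mu-A_0$. Then $\phi=e^{t\zeta/2+c/(2\zeta)}\zeta^{-\mu}Z$. Since $B_{33}=0$
and the adjugate of $S$ is $\mu+A_0$,
\begin{equation}\label{det3}
\det B=-r(\mu+A_0)q=-\mu c-\alpha/8.
\end{equation}
If $\gamma\ne0$ or $\alpha=0$, we can choose $\mu$ so that $\det B=0$, and factor $B=UV$ as in
Subsection~\ref{ss:two}. By \eqref{Laplace}, \eqref{third}, and \eqref{fact}, the function
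\begin{equation}\label{P3int}
W(\lambda,t)=V(t)\int_\Gamma e^{(\lambda+t/2)\zeta+c/(2\zeta)}\,\zeta^{-\mu-1}
\begin{pmatrix}Z(\zeta,t)\\ rZ(\zeta,t)/\zeta\end{pmatrix}d\zeta
\end{equation}
solves
\begin{equation}\label{P3alt}
W_\lambda=\Big(R_3+\frac{R_2}\lambda+\frac{R_1}{\lambda+t}\Big)W,\qquad W_t=\frac{R_1}{\lambda+t}W,\qquad
\tr R_3=\det R_3=0.
\end{equation}
This is the alternate pair for $P_3$, which is parameterized by $P_5$ with $\delta=0$ \cite{KH}. The proof of
Theorem~\ref{main} is complete.

\begin{remark}\label{r:deg}
The construction sketched in \cite[Subsection 6.4]{JKT} also requires $\det B=0$. By \eqref{det3}, this is no
restriction for the complete equation, $\gamma\ne0$. For the degenerate equation, $\gamma=0$, which is also
mentioned in the introduction of \cite{JKT}, it forces $\alpha=0$. Neither that construction nor ours gives
\eqref{P3alt} when $\gamma=0$ and $\alpha\neq0$. Parts 1 and 2 of Theorem~\ref{main} do include this case.
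\end{remark}

\end{document}
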